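\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\img}{\operatorname{IMG}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Non-uniform growth of iterated monodromy groups]{Non-uniform growth of iterated monodromy groups of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterated monodromy group of a postcritically-finite quadratic polynomial often has exponential growth. We show that this growth is never uniform, with the single possible exception of $z^2-1$: for every other such polynomial, the infimum of the exponential growth rates over all finite generating sets is $1$. In particular, the group of the Douady rabbit has non-uniform exponential growth, and so does the group of every center of a satellite component of the Mandelbrot set of period at least $3$.

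The generating sets are obtained by twisting the standard one. We estimate their growth rates by means of intersection numbers that do not increase under pull-back.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the word growth of the groups that encode the dynamics of quadratic polynomials. A polynomial $f(z)=z^2+c$ is called \emph{postcritically-finite} if the set
\[
P_f=\{f^n(0):n\ge 1\}
\]
is finite. In this case the fundamental group of $\C\setminus P_f$ acts by monodromy on the binary tree of iterated preimages of a base point. The image of this action is the \emph{iterated monodromy group} $\img(f)$. It has a standard generating set with one element for each point of $P_f$. See \cite{NekBook} for the general theory and \cite{BN} for the quadratic case.

For a group $G$ with a finite generating set $S$, let $b_S(L)$ be the number of elements of word length at most $L$, and set
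\[
\omega(G,S)=\lim_{L\to\infty}b_S(L)^{1/L},\qquad \omega(G)=\inf_S\omega(G,S).
\]
The group has \emph{exponential growth} if $\omega(G,S)>1$, a condition that does not depend on $S$. The exponential growth is \emph{uniform} if $\omega(G)>1$. Gromov asked whether it is always uniform \cite[Remarque 5.12]{Gromov}. This is so for hyperbolic groups \cite{Koubi}, for linear groups in characteristic zero \cite{EMO}, and for elementary amenable groups \cite{Osin}. The first counterexamples are due to Wilson \cite{Wilson}; for later ones see \cite{Bar,NekNU,BE,SS}.

Iterated monodromy groups show several kinds of growth. The group of $z^2+i$ has intermediate growth \cite{BuxP}, while the Basilica group $\img(z^2-1)$ has exponential growth \cite{GZ}. More generally, Nekrashevych observed that $\img(f)$ contains a free semigroup of rank two whenever two distinct bounded Fatou components of $f$ have a common boundary point (see \cite{NekSurvey}, and \cite[Section 2]{HM} for an overview). This gives infinitely many quadratic polynomials whose groups have exponential growth. To our knowledge, Gromov's question has not been decided for any of them. We decide it for all quadratic polynomials but one.

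\begin{theorem}\label{thm:main}
Let $f(z)=z^2+c$ be postcritically-finite with $c\ne-1$. Then
\[
\omega(\img(f))=1.
\]
More precisely, for each $\varepsilon>0$ there is a generating set $S$ of $\img(f)$, consisting of one conjugate of each standard generator, such that $\omega(\img(f),S)<1+\varepsilon$.
\end{theorem}

Together with Nekrashevych's criterion, this has the following immediate consequence.

\begin{cor}\label{cor:main}
Let $f(z)=z^2+c$ be postcritically-finite with $c\neq -1$. If two distinct bounded Fatou components of $f$ have a common boundary point, then $\img(f)$ has non-uniform exponential growth.
\end{cor}

The hypothesis holds for the center of each satellite component of the Mandelbrot set of period at least $3$. Our method says nothing about the Basilica group, and that case remains open (see Section~\ref{sec:further}).

\subsection{The rabbit}\label{subsec:rabbit}
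The simplest polynomial covered by Corollary~\ref{cor:main} is the Douady rabbit, for which $0$ has period $3$ and $c\approx-0.1226+0.7449i$. In the notation recalled in Section~\ref{sec:prelim}, its group is generated by the tree automorphisms
\[
a_1=\pr{1}{a_3}\sigma,\qquad a_2=\pr{a_1}{1},\qquad a_3=\pr{a_2}{1}.
\]
This group is torsion-free and left-orderable \cite{BN}. We use it to describe the proof.

In the recursion above, $a_2$ and $a_3$ act on the same half of the tree. If we conjugate one of them by $a_1$, they act on different halves. Such a change can be made on any level of the tree, at the price of a more complicated change of generators. So for each $N$ there is a generating set for which the two halves are different on each of the first $N$ levels.

We place these three generators at the vertices of a path, and read a word as a walk on this path. Passing to the sections of the word amounts to lifting the walk under a map that folds the path. The number of times the walk crosses the whole path cannot increase under lifting, and after a few steps it bounds the number of crossings of each single edge. Hence on most levels the lifted walks run from one end of the path to the other with hardly any detours. In this regime the recursion replaces neighboring exponents by their average, and a convexity argument shows that they must be equal. The sections are then piecewise periodic words with few pieces, and there are few such words.

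\subsection{Related work}
The closest result is due to Nekrashevych \cite{NekNU}. He constructed a group of exponential growth with a sequence of generating triples along which it converges to $\img(z^2+i)$, and deduced from \cite{BuxP} that its growth is not uniform. The idea of changing finitely many levels of a recursion by a change of generators is also his. It appears in \cite{NekCantor} for the families with three postcritical points that contain $z^2+i$ and the rabbit. Lemma~\ref{lem:twist} is a version of it for an arbitrary critical orbit.

The main work in this paper is the growth estimate for the new generators. Counting traversals of a segment is a technique from \cite{NekPal} and \cite{BNZ}. Traversal numbers are a form of intersection numbers, and their monotonicity under pull-back has a counterpart for simple closed curves in \cite[Section 8]{BHI}. In our setting they need not decay, and one has to show that the words for which they do not are rare. Arguments of this type, for word length in place of traversals, can be found in \cite{BuxP,BP,Fra}.

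\subsection{Organization of this paper}
Section~\ref{sec:prelim} recalls the recursions that define $\img(f)$. The generating sets are constructed in Section~\ref{sec:twist}. In Section~\ref{sec:walks} we introduce walks and prove the inequality for traversals. We use it in Section~\ref{sec:structure} to describe the sections of an arbitrary word. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:further} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tree automorphisms}
Let $\mathcal T$ be the rooted tree of finite words over $\{0,1\}$. Automorphisms act on the right, and $g^h=h^{-1}gh$. Each $g\in\Aut(\mathcal T)$ can be written uniquely as $\pr{g|_0}{g|_1}$ or as $\pr{g|_0}{g|_1}\sigma$. Here the \emph{sections} $g|_0,g|_1\in\Aut(\mathcal T)$ act on the two subtrees below the root, and $\sigma$ exchanges these subtrees. Pairs are multiplied coordinatewise, and $\sigma\pr{g}{h}\sigma=\pr{h}{g}$. By iteration one obtains $2^j$ sections on level $j$. An automorphism is determined by these sections together with the permutation that it induces on the vertices of level $j$.

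\subsection{The groups of quadratic polynomials}
Fix a postcritically-finite polynomial $f(z)=z^2+c$, and write $P=P_f$ and $m=\#P$. The points of $P$ are $c_i=f^{i}(0)$ for $i=1,\dots,m$. There are two possibilities.

In the \emph{periodic} case we have $c_m=0$, and $f$ permutes $P$ cyclically. In the \emph{preperiodic} case we have $0\notin P$ and $f(c_m)=c_{k+1}$, where $k\in\{1,\dots,m-1\}$ is the \emph{preperiod}. Then $c$ has no preimage in $P$, the point $c_{k+1}$ has two, and all other points have one.

A \emph{pattern} is a map $\kappa\colon P\to\{0,1\}$ that takes different values on distinct points with the same image under $f$, and that satisfies $\kappa(0)=1$ in the periodic case. By a \emph{tuple} we mean a map $g\colon P\to\Aut(\mathcal T)$. Given a pattern $\kappa$ and a tuple $g$, we define a new tuple by
\[
(\Theta_\kappa g)(p)=\begin{cases}\pr{h_0}{h_1}\sigma&\text{if }p=c,\\ \pr{h_0}{h_1}&\text{if }p\ne c.\end{cases}
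\]
Here $h_s=g(p')$ if there is a point $p'\in P$ with $f(p')=p$ and $\kappa(p')=s$, and $h_s=1$ otherwise.

The following description is the only outside result needed for Theorem~\ref{thm:main}.

\begin{theorem}[Bartholdi--Nekrashevych {\cite[Section 5]{BN}}]\label{thm:BN}
There are a pattern $\kappa$ and a tuple $a$ with $\Theta_\kappa a=a$ such that $\img(f)$ is isomorphic to the group generated by the entries of $a$.
\end{theorem}

These groups are denoted by $\mathfrak K(v)$ and $\mathfrak K(w,v)$ in \cite{BN}, and the pattern is given by the kneading sequence. The entries of $a$ are the \emph{standard generators}. In the preperiodic case their squares satisfy a recursion in which $\sigma$ does not occur, and so $a(p)^2=1$ for all $p\in P$.

If $m\le2$, then $c\in\{0,-1,-2\}$. For $c=0$ the group is infinite cyclic, and for $c=-2$ it is infinite dihedral. Theorem~\ref{thm:main} is clear for these two groups. So \emph{we assume $m\ge3$ until the end of Section~\ref{sec:proof}.}

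\section{Twisting the generators}\label{sec:twist}

\subsection{Equivalent tuples}
A \emph{move} replaces one entry $g(p)$ of a tuple by its conjugate under $g(q)$ or $g(q)^{-1}$, where $q\neq p$. It does not change the group generated by the tuple. We write $g\sim \tilde g$ if $\tilde g$ arises from $g$ by finitely many moves and simultaneous conjugations of all entries by elements of $\Aut(\mathcal T)$. These two kinds of operation commute. Hence if $g\sim a$, then a simultaneous conjugation turns $g$ into a generating set of $\img(f)$ that consists of one conjugate of each standard generator.

\begin{lemma}\label{lem:twist}
If $g\sim \tilde g$, then $\Theta_\kappa g\sim\Theta_{\tilde\kappa}\tilde g$ for all patterns $\kappa$ and $\tilde\kappa$.
\end{lemma}

\begin{proof}
Suppose first that $g=\tilde g$. The entry $t=(\Theta_\kappa g)(c)$ does not depend on $\kappa$. It equals $\pr{1}{g(0)}\sigma$ in the periodic case and $\sigma$ in the preperiodic case. A change of pattern can only exchange the two coordinates of some of the other entries. This is achieved by conjugating them by $t^{\pm1}$, because $\pr{h}{1}^t=\pr{1}{h}$ in both cases, and $\pr{h}{h'}^t=\pr{h'}{h}$ in the preperiodic case.

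So from now on we may choose $\kappa=\tilde\kappa$ as we like. If $\tilde g$ is the conjugate of $g$ by $h$, then $\Theta_\kappa \tilde g$ is the conjugate of $\Theta_\kappa g$ by $\pr{h}{h}$. It remains to treat the move that replaces $g(p)$ by $g(p)^{g(q)}$.

\smallskip
\emph{Case 1: $p\ne0$ and $f(p)\ne f(q)$.} If $q=0$, then we are in the periodic case and $t^2=\pr{g(q)}{g(q)}$. We obtain $\Theta_\kappa\tilde g$ by conjugating the entry of $\Theta_\kappa g$ at $f(p)$ twice by $t$.

If $q\ne0$, we choose $\kappa$ with $\kappa(p)=\kappa(q)=0$. The entries of $\Theta_\kappa g$ at $f(p)$ and $f(q)$ have the form $\pr{g(p)}{h}$ and $\pr{g(q)}{h'}$. At most one point has two preimages in $P$, so $h=1$ or $h'=1$. Conjugating the first entry by the second gives $\pr{g(p)^{g(q)}}{h}$, as required.

\smallskip
\emph{Case 2: $p=0$ or $f(p)=f(q)$.} Up to simultaneous conjugation by $g(q)$, the move has the same effect as conjugating each $g(r)$ with $r\ne p,q$ by $g(q)^{-1}$. Each such $r$ satisfies $r\ne0$ and $f(r)\ne f(q)$. So these moves are covered by Case 1.
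\end{proof}

\subsection{The choice of recursions}\label{subsec:rules}
Each of the following \emph{rules} expresses automorphisms $x_1,\dots,x_m$ in terms of automorphisms $y_1,\dots,y_m$. The parameter $q$ lies in $\{2,\dots,m-1\}$, and the formula for $x_i$ applies to all indices not listed before it.
\begin{align*}
&(\mathrm{R1})&&x_1=\pr{1}{y_2}\sigma,&&x_m=\pr{1}{y_1},&&&&x_i=\pr{y_{i+1}}{1};\\
&(\mathrm{R2}_q)&&x_1=\sigma,&&x_m=\pr{1}{y_1},&&x_q=\pr{y_{q+1}}{y_2},&&x_i=\pr{y_{i+1}}{1};\\
&(\mathrm{R3})&&x_1=\sigma,&&x_m=\pr{y_m}{y_1},&&x_{m-1}=\pr{1}{y_2},&&x_i=\pr{y_{i+1}}{1};\\
&(\mathrm{R4}_q)&&x_1=\sigma,&&x_q=\pr{y_q}{y_1},&&&&x_i=\pr{y_i}{1}.
\end{align*}
For $m=3$ we need one more rule:
\[
(\mathrm{R5})\qquad x_1=\sigma,\qquad x_2=\pr{y_1}{1},\qquad x_3=\pr{y_2}{y_3}.
\]
In each rule, each $y_i$ occurs exactly once.

\begin{prop}\label{prop:rules}
For each $N\in\N$ there are lists $x^j=(x^j_1,\dots,x^j_m)$, $j=0,\dots,N$, each of which enumerates a tuple equivalent to $a$, such that for $j<N$ the list $x^j$ is obtained from $x^{j+1}$ by one of the rules. This ``rule of level $j$'' is as follows.
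\begin{enumerate}[label=\textup{(\Roman*)}]
\item In the periodic case it is always $(\mathrm{R1})$.
\item If $k\ge2$ and $m\ge4$, it is always $(\mathrm{R2}_q)$ with $q=m+1-k$.
\item If $k=1$, it is $(\mathrm{R3})$ on every $(m-1)$-th level and one of the rules $(\mathrm{R4}_q)$ on all other levels. Between two consecutive uses of $(\mathrm{R3})$, each $q\in\{2,\dots,m-1\}$ occurs once.
\item If $k=2$ and $m=3$, it is always $(\mathrm{R5})$.
\end{enumerate}
\end{prop}

These four cases cover all $f$ with $m\ge3$. We refer to them as \emph{types} I--IV.

\begin{proof}
Let $(p_i)$ and $(p_i')$ be enumerations of $P$ with $p_1=p_1'=c$. We say that a rule \emph{fits} this pair if $f(p'_l)=p_i$ whenever $y_l$ occurs in the formula for $x_i$. In this situation let $\kappa(p'_l)$ be the coordinate in which $y_l$ occurs. Then $\kappa$ is a pattern, and the rule takes $y_l=g(p_l')$ to $x_i=(\Theta_\kappa g)(p_i)$.

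It suffices to find one enumeration for each level such that the required rule of level $j$ fits the enumerations of levels $j$ and $j+1$. Indeed, if $\kappa_j$ are the resulting patterns, we set $g_N=a$ and $g_j=\Theta_{\kappa_j}g_{j+1}$. Then $g_j\sim a$ for all $j$, by Theorem~\ref{thm:BN} and Lemma~\ref{lem:twist}.

For types I and II we use the enumeration $(c_1,c_m,c_{m-1},\dots,c_2)$ on all levels. It satisfies $f(p_1)=p_m$ and $f(p_{i+1})=p_i$ for $2\le i\le m-1$. Moreover, $f(p_2)=p_1$ for type I, and $f(p_2)=p_{m+1-k}$ for type II. For type IV we use $(c_1,c_2,c_3)$.

For type III the set $Z=P\setminus\{c\}$ is a cycle of length $m-1$. We start on level $0$ with any enumeration with $p_1=c$ and proceed inductively. Given $(p_i)$, define $q$ by $p_q=f(c)$. Use $(\mathrm{R3})$ if $q=m$, and $(\mathrm{R4}_q)$ otherwise. In both rules $y_1$ occurs in $x_q$, and each $x_i$ with $i\ge2$ contains exactly one $y_l$ with $l\ge2$. Let $p'_l$ be the preimage of $p_i$ in $Z$, and let $p'_1=c$. Then the rule fits.

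From one level to the next, the point in position $m$ moves one step backwards along $Z$. So $(\mathrm{R3})$ is used on every $(m-1)$-th level. Between two such levels the points in the positions $2,\dots,m-1$ move in the same way. Hence the $m-2$ values of $q$ that occur there are distinct.
\end{proof}

\section{Walks and traversals}\label{sec:walks}

In this section $f$ has type I, II, or III. Exponents are integers for type I. For the other types the generators are involutions, and exponents lie in $\Z/2\Z=\{0,1\}$.

\subsection{Walks and their sections}
We now regard $x_1,\dots,x_m$ as formal letters. A \emph{syllable} is a symbol $x_i^e$; we call $i$ its \emph{index} and $e$ its \emph{exponent}. A \emph{walk} is a possibly empty word
\[
u=x_{i_0}^{e_0}x_{i_1}^{e_1}\cdots x_{i_r}^{e_r}
\]
in which consecutive indices differ by exactly $1$. The exponent $0$ is allowed, and syllables with this exponent are \emph{not} deleted. A \emph{step} is a pair of consecutive syllables, and a \emph{separator} is a syllable with index $1$. The \emph{mass} of $u$ is $\sum|e_s|$.

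Fix one of the rules $(\mathrm{R1})$--$(\mathrm{R4}_q)$. Let $Y$ be the segment obtained from the two \emph{sheets} $[1,m]\times\{0\}$ and $[1,m]\times\{1\}$ by identifying $(1,0)$ with $(1,1)$. We call this point the \emph{center}. For $i\ge2$ we give the point $(i,s)$ the \emph{mark} $l$ if $y_l$ is the coordinate $s$ of $x_i$. For $(\mathrm{R1})$ we also give the center the mark $2$. Inspection of the rules shows the following:
\begin{equation}\label{eq:order}
\text{along $Y$, from $(m,1)$ to $(m,0)$, the marks appear in the order $1,2,\dots,m$.}
\end{equation}
Moreover, the mark $1$ lies in sheet $1$, the mark $m$ lies in sheet $0$, and neither is at the center.

A walk $u$ has two \emph{lifts} to $Y$. The lift with number $s\in\{0,1\}$ starts in sheet $s$, follows the indices of $u$, and changes sheets exactly at the separators with odd exponent. So at each step the two lifts lie in opposite sheets. We define the \emph{section} $u|_s$ by reading this lift as follows.
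\begin{itemize}
\item A syllable $x_i^e$ with $i\ge2$ at a point with mark $l$ is replaced by $x_l^e$.
\item For $(\mathrm{R1})$, a separator $x_1^e$ is replaced by $x_2^{\lfloor e/2\rfloor}$ if the lift arrives there in sheet $0$, and by $x_2^{\lceil e/2\rceil}$ if it arrives in sheet $1$.
\item All other syllables are dropped. Then adjacent syllables with equal index are merged by adding their exponents.
\end{itemize}
By \eqref{eq:order}, the result is again a walk. If $u$ represents $g$ when it is evaluated in $(x_i)$, then $u|_s$ represents $g|_s$ when it is evaluated in $(y_i)$. For $(\mathrm{R1})$ this uses the identity $x_1^2=\pr{y_2}{y_2}$. For this rule we also note that before merging, the masses of the two sections add up to the mass of $u$. Merging cannot increase the mass.

\subsection{The inequality for traversals}
By an \emph{interval} we mean a set $I=[i,l]$ with integers $1\le i<l\le m$. A \emph{traversal} of $I$ in a walk $u$ is a subword whose first and last indices are $i$ and $l$, in either order, and whose other indices lie strictly between $i$ and $l$. Distinct traversals of $I$ have no step in common. We denote their number by $\tau_I(u)$.

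Let $Y_I\subset Y$ be the segment between the marks $i$ and $l$, and let $F(I)$ be its projection to $[1,m]$. This is again an interval, and the map $F$ preserves inclusions.

\begin{lemma}\label{lem:trav}
For each walk $u$ and each interval $I$ we have
\[
\tau_I(u|_0)+\tau_I(u|_1)\le\tau_{F(I)}(u).
\]
\end{lemma}

\begin{proof}
The left-hand side counts the passages of the two lifts from one end of $Y_I$ to the other. The segment $Y_I$ contains a subsegment $Y'$ that lies in a single sheet and projects onto $F(I)$. Each passage across $Y_I$ contains a passage across $Y'$, and the latter projects to a traversal of $F(I)$ in $u$. The two lifts of such a traversal lie in opposite sheets, so only one of them lies in $Y'$. Hence no traversal is obtained twice.
\end{proof}

Let $F_j$ be the map $F$ that belongs to the rule of level $j$ in Proposition~\ref{prop:rules}.

\begin{lemma}\label{lem:mix}
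There is $K\in\N$, depending only on $m$, such that
\[
F_j\circ F_{j+1}\circ\dots\circ F_{j+K-1}(I)=[1,m]
\]
for each interval $I$ and each $j$ with $0\le j\le N-K$.
\end{lemma}

\begin{proof}
All four rules satisfy $F([1,m])=[1,m]$, and $(\mathrm{R4}_q)$ satisfies $F(I)\supset I$ for all $I$. So it is enough to show for each of the other three rules that some iterate of $F$ sends $I$ to $[1,m]$.

Put $J_i=[i,i+1]$. For these rules $F(J_i)\supset J_{i-1}$ when $i\ge2$, so we may assume that $I=J_1$. For $(\mathrm{R1})$ we have $F(J_1)=[1,m]$. For $(\mathrm{R3})$ we have $F(J_1)=[m-1,m]$, and $F([i,m])=[i-1,m]$ for $2\le i\le m-1$.

For $(\mathrm{R2}_q)$ we have $F(J_1)=[q,m]$ and $F([1,3])=[1,m]$. If $q=2$, then $F^2(J_1)=[1,m-1]$, which contains $[1,3]$ because $m\ge4$ for type II. If $q\ge3$, then some iterated image of $[q,m]$ contains $J_2$, and $F(J_2)=[1,q]\supset[1,3]$.
\end{proof}

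\section{The structure of sections}\label{sec:structure}

Fix $N\in\N$, lists $x^0,\dots,x^N$ as in Proposition~\ref{prop:rules}, and an integer $L\ge N2^N$. \emph{All implied constants below depend only on $m$.}

Let $g$ be an element of length at most $L$ with respect to $x^0$. For types I--III we insert syllables with exponent $0$ and represent $g$ by a walk $w$ with at most $mL$ syllables and mass at most $L$. For type IV we represent $g$ by a reduced word $w$ of length at most $L$ in three involutions. Its sections are computed letter by letter and then reduced.

By taking sections repeatedly, we obtain $2^j$ \emph{words of level $j$} for $j=0,\dots,N$. Evaluated in $x^j$, they represent the sections of $g$ on level $j$. The total number of words on all levels is $O(L)$. A \emph{piece} is either a single syllable or a word of the form
\begin{equation}\label{eq:piece}
\big(x_2^{\alpha_2}\cdots x_{m-1}^{\alpha_{m-1}}\,x_m^{\gamma}\,x_{m-1}^{\beta_{m-1}}\cdots x_2^{\beta_2}\,x_1^{e}\big)^r,\qquad r\ge1.
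\end{equation}
Our goal in this section is the following statement.

\begin{prop}\label{prop:pieces}
On each level the words have $O(L)$ syllables and total mass $O(L)$. On some level $j\le N$ they can be cut into a total of $O(N^{-1/4}L)$ pieces.
\end{prop}

We will count on all levels at once. There can be about $NL$ syllables altogether, so a set of $O(L)$ syllables is small. In particular, we can always ignore a bounded number of levels. Until Section~\ref{subsec:IV} we assume that the type is I, II, or III.

\subsection{Regular blocks}\label{subsec:regular}
A \emph{block} is a maximal non-empty subword without separators in one of the words of level $0,\dots,N$. Blocks at different places are counted as different. A block is \emph{regular} if it stands between two separators and has the form
\[
B=x_2^{\alpha_2}\cdots x_{m-1}^{\alpha_{m-1}}\,x_m^{\gamma}\,x_{m-1}^{\beta_{m-1}}\cdots x_2^{\beta_2}.
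\]
We denote the exponent of the separator after $B$ by $e$, and put $s_i=\alpha_i+\beta_i$. In this way $\alpha_i$, $\beta_i$, $s_i$, $\gamma$, and $e$ are functions on the set of regular blocks.

\begin{lemma}\label{lem:regular}
On each level the words have $O(L)$ syllables and total mass $O(L)$. On all levels together, there are $O(L)$ syllables in blocks that are not regular, and $O(L)$ separators with even exponent.
\end{lemma}

\begin{proof}
Let $\ell_j$ be the number of steps, and $T_j$ the number of traversals of $[1,m]$, in the words of level $j$. A step is a traversal of one of the $m-1$ intervals $[i,i+1]$. So Lemmas~\ref{lem:trav} and~\ref{lem:mix} give
\[
\ell_j\le(m-1)\ell_0=O(L)\qquad\text{and}\qquad \ell_{j+K}\le(m-1)T_j.
\]
The first inequality bounds the number of syllables on each level. For types II and III it also bounds the mass. For type I the total mass does not increase with the level. Summing the second inequality, we obtain
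\begin{equation}\label{eq:excess}
\sum_{j=0}^N\big(\ell_j-(m-1)T_j\big)\le\sum_{j<K}\ell_j=O(L).
\end{equation}

Each step and each traversal belongs to exactly one block, taken together with its adjacent separators. Consider a block between two separators, and let $r$ be its number of steps. It contains either no traversal of $[1,m]$ or two. So it contributes $r$ or $r-2(m-1)$ to the left-hand side of \eqref{eq:excess}. This contribution is $0$ if the block is regular. Otherwise it is at least $2$, and hence at least $r/m$. A block at the beginning or end of a word contains at most one traversal and contributes at least $\max(0,r-(m-1))$. There are $O(L)$ blocks of this last kind. The claim about blocks that are not regular follows.

Each regular block contains two traversals. Hence the number of separators on all levels is at most $\frac12\sum_jT_j+O(L)$. On the other hand, a traversal of $[1,m]$ on level $j+1$ comes from a passage of a lift between the marks $1$ and $m$. During this passage the lift changes sheets, and so it meets a separator of level $j$ with odd exponent. Each separator is used in this way at most once by each of the two lifts. Hence at least $\frac12\sum_{j\ge1}T_j$ separators have odd exponent. Since $T_0=O(L)$, the last claim follows.
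\end{proof}

We write $B^+$ and $B^-$ for the blocks that follow and precede $B$ in its word. Call a block $B$ of level less than $N$ \emph{good} if $B$ and the two blocks on either side of it exist and are regular, and all separators adjacent to these five blocks have odd exponent. By Lemma~\ref{lem:regular}, all but $O(L)$ blocks are good.

Let $B$ be good, and consider the lift in which $B$ lies in sheet $0$. Then $B^-$ and $B^+$ lie in sheet $1$. From the middle of $B^-$ to the middle of $B^+$, the lift runs straight from $(m,1)$ to $(m,0)$ and back. By \eqref{eq:order} this produces a regular block $B'$ on the next level, which we call the \emph{child} of $B$. Distinct good blocks have distinct children. If $B^{++}$ is also good, then its child is the block that follows $B'$.

For a function $\varphi$ on regular blocks we define
\[
(U^{\pm1}\varphi)(B)=\varphi(B^\pm),\qquad \varphi'(B)=\varphi(B').
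\]
We write $\varphi\approx\psi$ if both functions are defined and equal on all but $O(L)$ blocks. We also use this notation for the blocks on a specified set of levels. The maps $B\mapsto B^\pm$ and $B\mapsto B'$ are injective and are defined on all but $O(L)$ blocks. So their images also miss only $O(L)$ blocks. It follows that the relations $\varphi\approx\psi$, $U\varphi\approx U\psi$, and $\varphi'\approx\psi'$ are equivalent, and that $(U\varphi)'\approx U^2(\varphi')$. In particular,
\begin{equation}\label{eq:steady}
U^2(\varphi')\approx\varphi'\text{ on a set of levels}\quad\Longrightarrow\quad U\varphi\approx\varphi\text{ on their successors.}
\end{equation}

The exponents of a child can be read off from the rules. For $(\mathrm{R1})$, $(\mathrm{R2}_q)$, and $(\mathrm{R3})$, the following identities hold on good blocks:
\begin{equation}\label{eq:shift}
\alpha_{i+1}'=\alpha_i,\quad\beta_{i+1}'=\beta_i\quad(2\le i\le m-2),\qquad e'=U\gamma.
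\end{equation}
The remaining exponents are given by
\begin{align}
&(\mathrm{R1})&&\alpha_2'=\tfrac12(U^{-1}e+1),&&\beta_2'=\tfrac12(e-1),&&\gamma'=s_{m-1};\label{eq:R1}\\
&(\mathrm{R2}_q)&&\alpha_2'=U^{-1}\beta_q,&&\beta_2'=U\alpha_q,&&\gamma'=s_{m-1};\label{eq:R2}\\
&(\mathrm{R3})&&\alpha_2'=U^{-1}\beta_{m-1},&&\beta_2'=U\alpha_{m-1},&&\gamma'=\gamma.\label{eq:R3}
\end{align}
Finally, for $(\mathrm{R4}_q)$ we have
\begin{equation}\label{eq:R4}
\alpha_i'=\alpha_i,\qquad\beta_i'=\beta_i,\qquad\gamma'=\gamma,\qquad e'=Us_q.
\end{equation}

We say that a regular block $B$ is \emph{repeated} if $B^+$ is regular and each of the functions $\alpha_i,\beta_i,\gamma,e$ has the same value on $B$ and $B^+$. We next show that most regular blocks are repeated.

\subsection{The periodic case}

\begin{lemma}\label{lem:I}
For type \textup{I}, all but $O(N^{3/4}L)$ regular blocks are repeated.
\end{lemma}

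\begin{proof}
We first show that $e$ rarely changes its sign. If a good block has $\alpha_{m-1}>0>\beta_{m-1}$, then these two exponents are added when the child is formed, and the mass drops by at least $2$. The total mass starts at no more than $L$ and never increases with the level. So there are $O(L)$ such blocks. By \eqref{eq:shift}, there are $O(L)$ blocks with $\alpha_2>0>\beta_2$. By \eqref{eq:R1}, there are then $O(L)$ blocks with $U^{-1}e>0>e$. The functions $e$ and $U^{-1}e$ are odd on good blocks, and they are positive on the same number of blocks up to $O(L)$. Hence there are also only $O(L)$ blocks with $U^{-1}e<0<e$.

Define $\psi(t)=1/|t|$ for $t\in\Z\setminus\{0\}$, and $\psi(0)=0$. This function is bounded. So by \eqref{eq:shift} and \eqref{eq:R1}, the following sums over all good blocks differ by $O(L)$:
\[
\sum\psi(U^{-1}e),\quad\sum\psi(e),\quad\sum\psi(\gamma),\quad\sum\psi(s_{m-1}),\ \dots,\ \sum\psi(s_2),\quad\sum\psi\Big(\frac{U^{-1}e+e}{2}\Big).
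\]
We compare the first two sums with the last one and discard the blocks with a sign change. This gives
\begin{equation}\label{eq:convex}
\sum\bigg(\frac{\psi(U^{-1}e)+\psi(e)}2-\psi\Big(\frac{U^{-1}e+e}2\Big)\bigg)=O(L),
\end{equation}
where the sum is over the good blocks on which $e$ and $U^{-1}e$ have the same sign.

Let $u\le v$ be the absolute values of these two numbers. The corresponding term in \eqref{eq:convex} equals
\[
\frac{(v-u)^2}{2uv(u+v)}\ge\frac1{4u}\Big(\frac{v-u}{v}\Big)^2.
\]
It is non-negative. If $u\ne v$, then $v\ge u+2$, and the term is at least $1/(9u^3)$. So there are $O(N^{3/4}L)$ terms with $u\neq v$ and $u\le N^{1/4}$. By the bound on the mass, each level has at most $N^{-1/4}L$ blocks with $|e|>N^{1/4}$. We conclude that $Ue=e$ on all but $O(N^{3/4}L)$ blocks.

The implication \eqref{eq:steady} remains true if we allow $O(N^{3/4}L)$ exceptions on both sides. With this number of exceptions, \eqref{eq:R1} shows that $\alpha_2$ and $\beta_2$ are invariant under $U$. By \eqref{eq:shift} and induction the same holds for all $\alpha_i$ and $\beta_i$, and then by \eqref{eq:R1} for $\gamma$.
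\end{proof}

\subsection{Types II and III}
Here the exponents lie in $\Z/2\Z$, and parity takes the place of convexity.

\begin{lemma}\label{lem:II}
For types \textup{II} and \textup{III}, all but $O(L)$ regular blocks are repeated.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular} we have $e\approx1$. We claim that
\begin{equation}\label{eq:odd}
\gamma\approx1\qquad\text{and}\qquad s_i\approx1\quad(2\le i\le m-1).
\end{equation}
For type II this follows successively from $e'\approx U\gamma$, $\gamma'\approx s_{m-1}$, and $s_{i+1}'\approx s_i$.

For type III we divide all but a bounded number of the levels into \emph{rounds}. A round consists of $m-2$ consecutive levels with rules $(\mathrm{R4}_q)$, followed by one level with rule $(\mathrm{R3})$. By \eqref{eq:R4}, passing to the child within a round does not change $\alpha_i$, $\beta_i$, or $\gamma$. Since $e'\approx1$, we have $s_q\approx1$ on the levels with rule $(\mathrm{R4}_q)$, and $\gamma\approx1$ on the levels with rule $(\mathrm{R3})$. Each of these rules occurs in each round, so \eqref{eq:odd} follows.

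Now consider the levels with rule $(\mathrm{R2}_q)$ or $(\mathrm{R3})$, and put $q=m-1$ in the second case. On these levels \eqref{eq:R2}, \eqref{eq:R3}, and \eqref{eq:odd} give
\[
1\approx s_2'\approx U^{-1}\beta_q+U\alpha_q\approx1+U^{-1}\alpha_q+U\alpha_q.
\]
Hence $U^2\alpha_q\approx\alpha_q$, and so $U^2(\beta_2')\approx\beta_2'$. By \eqref{eq:steady} we get $U\beta_2\approx\beta_2$ on the successors of these levels. For type III these are the first levels of the rounds, and the relation extends to the whole rounds by \eqref{eq:R4} and \eqref{eq:steady}. So for both types it holds on all levels.

In the same way, \eqref{eq:shift} and induction show that $U\beta_i\approx\beta_i$ for all $i$. Since $\alpha_i\approx1+\beta_i$ and $\gamma\approx e\approx1$, the lemma follows.
\end{proof}

\subsection{Type IV}\label{subsec:IV}
For $m=3$ the rule $(\mathrm{R2}_2)$ does not satisfy Lemma~\ref{lem:mix}, and this is why we use $(\mathrm{R5})$. The self-similar group defined by $(\mathrm{R5})$ is known to have intermediate growth \cite{DKRWZ}. We need a statement about words, which we prove directly.

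Here the words are reduced, and syllables are single letters. Blocks are defined as before. A block is \emph{regular} if it stands between two letters $x_1$ and equals $x_2^\alpha x_3x_2^\beta$ with $\alpha,\beta\in\{0,1\}$. It is \emph{repeated} if the next block is regular and has the same $\alpha$ and $\beta$.

\begin{lemma}\label{lem:IV}
For type \textup{IV}, each level has at most $3L$ letters. On all levels together, there are $O(L)$ letters in blocks that are not regular, and all but $O(L)$ regular blocks are repeated.
\end{lemma}

\begin{proof}
Let $n_i(j)$ be the number of letters $x_i$ on level $j$, and let $d(j)$ be the number of blocks on level $j$ that contain $x_3$. A block with $r$ letters $x_3$ contributes $x_3^r$ to one section. To the other section it contributes the word obtained by lowering all its indices by $1$. Hence
\[
n_1(j+1)\le n_2(j),\quad n_2(j+1)\le n_3(j),\quad n_3(j+1)\le d(j)\le\min\{n_3(j),\,n_1(j)+2^j\}.
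\]
In particular, $n_i(j)\le L$. Summing over $j$, we see that the four totals $\sum n_1$, $\sum n_2$, $\sum n_3$, and $\sum d$ differ by $O(L)$.

This has two consequences. First, $O(L)$ blocks contain no $x_3$, and $O(L)$ letters $x_3$ share their block with another $x_3$. Since $x_2$ and $x_3$ alternate within a block, there are $O(L)$ letters in blocks that are not regular. Second, only $O(L)$ letters are cancelled when the sections are reduced. Indeed, on the levels $1,\dots,N$ there are at most $\sum(n_2+2n_3)$ letters before reduction, and at least $\sum(n_1+n_2+n_3)-L$ after it.

A block $x_2x_3x_2$ produces the subword $x_1x_2x_1$ in a section. Unless one of these letters is cancelled, this gives a block without $x_3$. So $O(L)$ regular blocks have $\alpha=\beta=1$. As $\sum n_2=\sum d+O(L)$, there are also only $O(L)$ regular blocks with $\alpha=\beta=0$. Thus $\alpha+\beta\approx1$.

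Let $B^-,B,B^+$ be consecutive regular blocks with $\alpha+\beta=1$. They produce the subword
\[
x_1^{\alpha(B^-)}x_2\,x_1^{\beta(B^-)}\;x_3\;x_1^{\alpha(B^+)}x_2\,x_1^{\beta(B^+)}
\]
in one of the sections. If none of its letters is cancelled, then its letter $x_3$ lies in a regular block $B'$ with $\alpha(B')=\alpha(B^-)$ and $\beta(B')=\beta(B^+)$. The map $B\mapsto B'$ is injective and defined on all but $O(L)$ blocks. With $O(L)$ exceptions it sends $B^{++}$ to the block after $B'$. So \eqref{eq:steady} holds here as well. Now
\[
1\approx\alpha'+\beta'\approx U^{-1}\alpha+1-U\alpha.
\]
Hence $U^2\alpha\approx\alpha$, and so $U^2(\alpha')\approx\alpha'$. By \eqref{eq:steady} we obtain $U\alpha\approx\alpha$, and then also $U\beta\approx\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
The first statement is contained in Lemmas~\ref{lem:regular} and~\ref{lem:IV}.

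For the second, attach to each regular block the separator that follows it, and join each repeated block to its successor. This produces pieces of the form \eqref{eq:piece}, one for each regular block that is not repeated. By Lemmas~\ref{lem:I}, \ref{lem:II}, and~\ref{lem:IV}, there are $O(N^{3/4}L)$ of them. Each remaining syllable lies in a block that is not regular, follows such a block, or begins a word. So there are $O(L)$ remaining syllables, and we take each of them as a piece. We have now cut the words on all $N+1$ levels into $O(N^{3/4}L)$ pieces. Some level has at most the average number.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As we saw in Section~\ref{sec:prelim}, we may assume $m\ge3$. Fix $N\in\N$ and lists $x^0,\dots,x^N$ as in Proposition~\ref{prop:rules}. Up to simultaneous conjugation, $x^0$ is a generating set $S_N$ of $\img(f)$ of the required form. So we have to count the elements $g$ of length at most $L$ with respect to $x^0$. We may assume $L\ge N2^N$.

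Given $g$, choose a level $j$ as in Proposition~\ref{prop:pieces}. Then $g$ is determined by $j$, by its permutation of the vertices of level $j$, and by the $2^j$ words of that level. We record these words, one after the other, as a sequence of integers. A single syllable is recorded by its index and its exponent. A piece \eqref{eq:piece} is recorded by the number $m+1$, followed by its $2m-2$ exponents and by $r$. The end of a word is recorded by $0$.

By Proposition~\ref{prop:pieces} and the inequality $2^j\le L/N$, there is a constant $C\in\N$, depending only on $m$, with the following property. The sequence has at most $\delta L$ terms, where $\delta=CN^{-1/4}$, and the absolute values of its terms add up to at most $CL$. We append zeros so that it has exactly $n=\lceil\delta L\rceil$ terms. The number of such sequences is at most
\[
2^n\binom{CL+n}{n}\le\Big(\frac{6(CL+n)}{n}\Big)^n\le\big(6(1+C/\delta)\big)^{n}.
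\]
It follows that
\[
b_{S_N}(L)\le(N+1)\,(2^N)!\,\big(6(1+N^{1/4})\big)^{\lceil\delta L\rceil}.
\]
Letting $L\to\infty$, we obtain
\[
\log\omega(\img(f),S_N)\le CN^{-1/4}\log\big(6(1+N^{1/4})\big).
\]
The right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\section{Further discussion}\label{sec:further}

\subsection{Other recursions}
We used the polynomial $f$ only through the finite map $f\colon P\to P$, and the pattern in Theorem~\ref{thm:BN} played no role. So the proof applies to all the groups $\mathfrak K(v)$ and $\mathfrak K(w,v)$ of \cite{BN} with at least three generators, whether or not their kneading sequences belong to quadratic polynomials.

\subsection{The Basilica group}
For $c=-1$ both halves of the argument break down. When $m=2$, each move is a simultaneous conjugation, so twisting produces no new growth rates. Moreover, for the rule $(\mathrm{R1})$ the mark $m$ then lies at the center of $Y$. A traversal no longer forces a change of sheets, and nothing prevents the exponents from varying freely. We do not know whether $\img(z^2-1)$ has uniform exponential growth. By Theorem~\ref{thm:main}, it is the only iterated monodromy group of a postcritically-finite quadratic polynomial that can have this property.

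\end{document}
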